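\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\oper}[2]{\newcommand{#1}{\mathop{\mathrm{#2}}\nolimits}}
\oper{\ad}{ad}
\oper{\Ad}{Ad}
\oper{\End}{End}
\oper{\SO}{SO}
\oper{\SP}{Sp}
\oper{\SU}{SU}

\def\bC{{\bf C}}
\def\bH{{\bf H}}
\def\hp{{\bf H}{\bf P}}
\def\cp{{\bf C}{\bf P}}
\def\g{\mathfrak{g}}
\def\gc{\mathfrak{g}_{\bf C}}
\def\av{{\cal E}}
\def\pj{\partial_J}

\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\bproof}{\noindent{\it Proof: }}
\newcommand{\eproof}{\ q.~e.~d. \vspace{0.2in}}

\begin{document}

\title{Gauge Groups of Quaternionic Instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{{\bf Abstract}\ \ The instanton equation extends from dimension four to
the quaternionic spaces $\bH^n$ and $\hp^n$. We show that a non-flat solution on
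$\hp^n$, or one on $\bH^n$ with quadratic curvature decay, exists only if the dual
Coxeter number of its compact simple gauge group exceeds $n$. In particular,
$\SP(k)$ is the gauge group of such a solution if and only if $k\geq n$. These
results follow from a lower bound for the growth of curvature, which is sharp for
every symplectic group.}

\section{Introduction}

Every compact simple Lie group is the gauge group of a non-flat instanton on the
four-sphere $\hp^1$. Ward \cite{Ward} found an integrable extension of the
instanton equation to $\bH^n$, and Corrigan, Goddard and Kent \cite{CGK} adapted
the ADHM construction to it, with gauge groups $\SP(k)$. The equation asks the
curvature to be of type (1,1) for every complex structure in the quaternionic
structure. Its geometry on quaternionic K\"ahler manifolds was developed by Mamone
Capria and Salamon \cite{MCS} and by Nitta \cite{Nitta}.

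Local solutions are plentiful for every gauge group \cite{DPS}. The known global
solutions need large groups. On $\hp^n$ there are instantons with group $\SP(n)$,
and on $\hp^2$ there is one with group $\SU(3)$ \cite{MCS}. The question is whether
smaller groups can occur, and in particular whether $\SP(k)$ can occur when $k<n$.

An instanton on $\hp^n$ lifts to a holomorphic bundle on $\cp^{2n+1}$. So this
question is the instanton case of Hartshorne's problem on bundles of small rank on
projective spaces \cite{Hartshorne}. For bundles given by linear monads of ADHM
type, as in \cite{CGK} \cite{KN}, the rank is at least $2n$ \cite{Floystad}.
However, not every instanton is of this type. The $\SU(3)$-instanton above lifts to
the rank three bundle of Horrocks on $\cp^5$ \cite{Horrocks}. On the analytic side,
Price's monotonicity formula \cite{Price} excludes Yang-Mills fields on $\bH^n$,
$n\geq 2$, whose curvature decays faster than quadratically. It does not distinguish
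between gauge groups, and quadratic decay is the rate of an instanton coming from
$\hp^n$.

In this paper we answer the question for the symplectic groups, and obtain a
restriction for every compact simple group in terms of its dual Coxeter number $h$.

In Section \ref{Instantons}, we review positive $(2p,0)$-forms, write the instanton
equation in terms of two anti-commuting differentials, and recall the decomposition
of a Lie algebra determined by its highest root.

In Section \ref{Potential}, we construct from the curvature two closed positive
(2,0)-forms on the principal bundle. They differ by a potential function, and the
$h$-th power of one of them is zero. Here we use the description of HKT-metrics by
closed (2,0)-forms and their potentials, due to Grantcharov and Poon \cite{GP}, in the
language of Verbitsky \cite{Verbitsky} and Alesker and Verbitsky \cite{AV}. The idea
that $h$ limits the powers of such a form comes from the relation $S^h=0$ in the
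chiral ring of Cachazo, Douglas, Seiberg and Witten \cite{CDSW} \cite{Kumar}
\cite{CF}. We do not use that relation, because we need an identity with a sign.

In Section \ref{Growth}, we prove that when $n\geq h$, the curvature of any non-flat
instanton on $\bH^n$ satisfies
\[
\int_{B_R}|F|^{2h-1}\geq cR^{4(n-h+1)}
\]
on all large balls. Hence it cannot decay quadratically.

Finally, in Section \ref{Projective} we conclude that a non-flat instanton on
$\hp^n$ has $h\geq n+1$. Together with the known examples, this shows that $\SP(k)$
occurs exactly when $k\geq n$.

\section{Quaternionic Instantons}\label{Instantons}

\subsection{Positive Forms}

Write the coordinates of $\bH^n$ as $q_\alpha=z_\alpha+jw_\alpha$. Right
multiplications by unit imaginary quaternions form a 2-sphere of complex structures.
The one given by $i$ is denoted by $I$, and $(p,0)$-forms are taken with respect to
$I$. For $1\leq\alpha\leq n$, set
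\[
\begin{array}{lll}
e^{2\alpha-1}=dz_\alpha, & V_{2\alpha-1}=\partial/\partial z_\alpha, &
W_{2\alpha-1}=-\partial/\partial\overline w_\alpha,\\[2pt]
e^{2\alpha}=dw_\alpha, & V_{2\alpha}=\partial/\partial w_\alpha, &
W_{2\alpha}=\partial/\partial\overline z_\alpha.
\end{array}
\]
Right multiplication by $j$ sends $V_a$ to $-W_a$ and $W_a$ to $V_a$. Thus the unit
quaternions act on each plane $\langle V_a,W_a\rangle$ by the same two-dimensional
representation. Letting vector fields act on coefficients, define
\begin{equation}\label{differentials}
\partial=\sum_{a=1}^{2n}e^a\wedge V_a,\qquad \pj=\sum_{a=1}^{2n}e^a\wedge W_a.
\end{equation}
These are anti-commuting differentials on the algebra of $(p,0)$-forms
\cite{Verbitsky}.

Let $\tau$ be the conjugate-linear automorphism of this algebra with
$\tau dz_\alpha=dw_\alpha$ and $\tau dw_\alpha=-dz_\alpha$. It makes the (1,0)-forms
at a point into a quaternionic vector space. We have
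\begin{equation}\label{tau}
\sum_a\tau e^a\otimes\overline V_a=\sum_a e^a\otimes W_a,
\end{equation}
so that $\pj u=\tau\partial u$ for a real function $u$. Put
$\Omega=\sum dz_\alpha\wedge dw_\alpha$.

\begin{definition}
A $(2p,0)$-form is positive if at each point it is a finite sum of products
\begin{equation}\label{elementary}
\xi_1\wedge\tau\xi_1\wedge\dots\wedge\xi_p\wedge\tau\xi_p,
\end{equation}
where the $\xi_l$ are {\rm (1,0)}-forms, possibly zero.
\end{definition}

Such forms are called strongly positive in \cite{AV}. Sums and products of positive
forms are positive.

\begin{lemma}\label{positive}
The following hold at each point.
{\rm (1)} If $\Psi$ is a non-zero positive $(2p,0)$-form, then
$\Psi\wedge\Omega^{n-p}=\sigma\Omega^n$ with $\sigma>0$.
{\rm (2)} The cone of positive $(2p,0)$-forms is closed.
{\rm (3)} If $M$ is a positive {\rm (2,0)}-form with $M^p\neq 0$, $p\geq 1$, and
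$\xi$ is a non-zero {\rm (1,0)}-form, then $\xi\wedge\tau\xi\wedge M^{p-1}\neq 0$.
\end{lemma}
\bproof The product (\ref{elementary}) is non-zero exactly when the $\xi_l$ are
independent over $\bH$. In that case the Gram-Schmidt process shows that it is a
positive multiple of $\omega_1\wedge\dots\wedge\omega_p$, where
$\omega_l=\eta_l\wedge\tau\eta_l$ and $\{\eta_l,\tau\eta_l: 1\leq l\leq n\}$ is a
unitary basis. For any such basis $\Omega=\omega_1+\dots+\omega_n$. So the cone is
generated by a compact set on which $\sigma$ is a positive constant. This proves (1)
and (2).

For (3), write $M=\sum\xi_l\wedge\tau\xi_l$. Some $p$ of the $\xi_l$ are independent
over $\bH$, and one of them can be exchanged for $\xi$ keeping independence. Thus one
term in the expansion of $\xi\wedge\tau\xi\wedge M^{p-1}$ is non-zero. All terms are
positive, so by (1) they do not cancel. \eproof

\subsection{The Instanton Equation}

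Throughout, $G$ is a compact connected Lie group with simple Lie algebra $\g$. We fix
an invariant inner product $\langle\ ,\ \rangle$ on $\g$ and extend it complex
bilinearly to $\gc$. A bar on $\gc$ is conjugation with respect to $\g$.

\begin{definition}
A $G$-instanton on an open subset of $\bH^n$ or $\hp^n$ is a smooth connection on a
principal $G$-bundle whose curvature $F$ is of type {\rm (1,1)} for every complex
structure in the quaternionic structure.
\end{definition}

Equivalently, $F$ is invariant under the action of the unit quaternions on each
tangent space. On $\bH^n$ this means that
\begin{equation}\label{instanton}
F(V_a,V_b)=F(W_a,W_b)=0,\qquad F_{ab}:=F(V_a,W_b)=F_{ba}.
\end{equation}
Then $F$ is a primitive (1,1)-form for $I$, so the connection is Yang-Mills. It is
therefore real analytic in a local Coulomb gauge \cite{Uhlenbeck} \cite{Morrey}.

Let $P\to\bH^n$ be the principal bundle of an instanton. We use the same symbols for
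constant vector fields and their horizontal lifts, and regard $F_{ab}$ as an
equivariant function from $P$ to $\gc$. By a $(p,0)$-form on $P$ we mean a
combination of the forms $e^{a_1}\wedge\dots\wedge e^{a_p}$ with coefficients in
$C^\infty(P)$. Positivity, $\tau$, and the operators (\ref{differentials}) make sense
for these forms. By (\ref{instanton}),
\[
[V_a,V_b]=[W_a,W_b]=0,\qquad [V_a,W_b]=[V_b,W_a]
\]
on $P$. Hence $\partial^2=\pj^2=\partial\pj+\pj\partial=0$ on $P$ as well. Both
operators commute with the action of $G$, and therefore with the average
\[
(\av\alpha)(x)=\int_G\alpha(yg)\,dg,\qquad y\in P_x.
\]
By Lemma \ref{positive}, $\av$ sends a positive form on $P$ which is not identically
zero to a positive form on $\bH^n$ which is not identically zero.

For $i,j\in\{1,2\}$, consider the $\gc$-valued forms
\[
\beta_i=\sum_a F_{ai}\,e^a,\qquad
[\beta_i\wedge\beta_j]=\sum_{a,b}[F_{ai},F_{bj}]\,e^a\wedge e^b.
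\]
The $\beta_i$ describe the variation of the instanton under translations of the first
quaternionic coordinate.

\begin{lemma}\label{beta}
For $i,j\in\{1,2\}$ we have
\[
\partial\beta_i=\pj\beta_i=0,\qquad \partial\pj F_{ij}=[\beta_i\wedge\beta_j].
\]
Moreover, $\tau\beta_1=\beta_2$, $\tau\beta_2=-\beta_1$, $\overline F_{11}=F_{22}$ and
$\overline F_{12}=-F_{12}$.
\end{lemma}
\bproof The Bianchi identity and (\ref{instanton}) give $V_cF_{ab}=V_aF_{cb}$ and
$W_cF_{ab}=W_bF_{ac}$. So $V_cF_{ab}$ and $W_cF_{ab}$ are symmetric in all three
indices, and $\beta_i$ is closed for both operators. On equivariant functions
$[V_a,W_i]$ acts as $\ad F_{ai}$. Therefore
\[
V_aW_bF_{ij}=V_aW_iF_{bj}=W_iV_aF_{bj}+[F_{ai},F_{bj}].
\]
The first term on the right is symmetric in $a$ and $b$, which gives the formula for
$\partial\pj F_{ij}$.

Since $\overline W_1=-V_2$, identity (\ref{tau}) gives
$\tau\beta_1=\sum F(W_a,-V_2)e^a=\beta_2$. Also $\tau^2=-1$ on (1,0)-forms. Finally,
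$\overline F_{11}=F(W_2,-V_2)=F_{22}$ and $\overline F_{12}=F(W_2,V_1)=-F_{12}$.
\eproof

\subsection{The Highest Root}

Choose a maximal torus and a system of positive roots. Let $H$ be the coroot of the
highest root $\theta$, and let $X_\pm$ be root vectors for $\pm\theta$ with
\[
[H,X_\pm]=\pm2X_\pm,\quad [X_+,X_-]=H,\quad \overline H=-H,\quad \overline X_+=-X_-.
\]
They span the complexification of a subalgebra $\mathfrak s\cong\mathfrak{sp}(1)$.
Let $S\subset G$ be the corresponding compact subgroup. The dual Coxeter number of
$G$ is $h=1+\frac12\sum_{\alpha>0}\alpha(H)$. Its values are as follows.
\[
\begin{array}{c|cccccccc}
G & \SU(r) & \SP(k) & \SO(r),\ r\geq 5 & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
h & r & k+1 & r-2 & 4 & 9 & 12 & 18 & 30
\end{array}
\]

For every positive root $\alpha\neq\theta$, the number $\alpha(H)$ is $0$ or $1$. By
the definition of $h$, the value $1$ is taken $2h-4$ times. Hence there is an
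orthogonal decomposition, familiar from the work of Wolf \cite{Wolf} and Joyce
\cite{Joyce},
\[
\g=\mathfrak b\oplus\mathfrak f\oplus\mathfrak s,
\]
where $\mathfrak b$ is the centralizer of $\mathfrak s$, and $\mathfrak f_\bC$ is a
sum of $2h-4$ two-dimensional representations of $S$.

Let $L$ be the operator equal to $0$, $1$ and $2$ on $\mathfrak b$, $\mathfrak f$ and
$\mathfrak s$ respectively. On $\gc\oplus\gc$, with the Hermitian product
$\langle u_1,\overline v_1\rangle+\langle u_2,\overline v_2\rangle$, define
\begin{equation}\label{K}
K=\frac12\begin{pmatrix} L+\ad H & 2\ad X_+\\ 2\ad X_- & L-\ad H\end{pmatrix}.
\end{equation}

\begin{lemma}\label{rank}
The operator $K$ is Hermitian, positive semi-definite and of rank $2h-2$. It commutes
with the conjugate-linear map $v=(v_1,v_2)\mapsto v'=(-\overline v_2,\overline v_1)$.
\end{lemma}
\bproof The adjoint of $\ad Z$ is $-\ad\overline Z$, so $K$ is Hermitian. Decompose
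$\gc$ orthogonally into irreducible representations of $S$. On a summand $U$ of
highest weight $\ell$, the operator $L$ is multiplication by $\ell$. Choose unit
weight vectors $u_{-\ell},u_{-\ell+2},\dots,u_\ell$ in $U$ with
\[
[X_+,u_j]=c_ju_{j+2},\qquad 2c_j=\sqrt{(\ell-j)(\ell+j+2)}.
\]
Then $K$ kills $(u_{-\ell},0)$ and $(0,u_\ell)$. The rest of $U\oplus U$ is the sum of
the $\ell$ planes spanned by $(u_{j+2},0)$ and $(0,u_j)$. On such a plane $2K$ has the
matrix
\[
\begin{pmatrix}\ell+j+2 & 2c_j\\ 2c_j & \ell-j\end{pmatrix},
\]
which is positive semi-definite of rank one. There is one summand with $\ell=2$, and
there are $2h-4$ with $\ell=1$. So the rank of $K$ is $2h-2$. The last assertion
follows by substituting $\overline H=-H$ and $\overline X_\pm=-X_\mp$ in (\ref{K}).
\eproof

\noindent{\bf Remark:} The operator $K$ is modeled on the infinitesimal action of
$\g\otimes\bH$ on the minimal nilpotent orbit. This orbit is a hyper-K\"ahler cone of
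quaternionic dimension $h-1$ \cite{Kronheimer} \cite{Swann}.

\section{Potential Theory on the Principal Bundle}\label{Potential}

In this section we fix a $G$-instanton on $\bH^n$. Our aim is a positive form $\Psi$
on $\bH^n$, built from the curvature, such that $\partial\pj\Psi$ is also positive. We
then show that a form with these properties must grow.

\subsection{The Potential Function}

On $P$, define two (2,0)-forms and a function by
\begin{eqnarray*}
M&=&\sum_{i=1}^2\langle(K\beta)_i\wedge\tau\beta_i\rangle,\qquad
\beta=(\beta_1,\beta_2),\\
N&=&\langle L\beta_1\wedge\tau\beta_1\rangle,\\
f&=&\langle H,F_{12}\rangle+\langle X_+,F_{22}\rangle-\langle X_-,F_{11}\rangle.
\end{eqnarray*}
By Lemma \ref{beta}, $f$ is real, and $M$ and $N$ are closed for both $\partial$ and
$\pj$.

\begin{proposition}\label{potential}
The forms $M$ and $N$ are positive, and
\[
M=N+\partial\pj f,\qquad M^h=0.
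\]
\end{proposition}
\bproof The form $N$ is positive because $L$ is positive semi-definite. For
$v\in\gc\oplus\gc$, put
$\xi_v=\langle\beta_1,\overline v_1\rangle+\langle\beta_2,\overline v_2\rangle$. If $v$
runs over a unitary basis of eigenvectors of $K$, with eigenvalues $\lambda_v\geq0$,
then
\[
M=\sum_v\lambda_v\,\xi_v\wedge\tau\xi_v.
\]
So $M$ is positive. By Lemma \ref{beta},
\[
\tau\xi_v=\langle\beta_2,v_1\rangle-\langle\beta_1,v_2\rangle=\xi_{v'}.
\]
By Lemma \ref{rank}, the image of $K$ is invariant under $v\mapsto v'$. Hence at each
point $M$ lies in the second exterior power of the space
$\{\xi_v: v\in\mbox{image of }K\}$. This space has dimension at most $2h-2$, so
$M^h=0$.

Now expand $M$ using (\ref{K}):
\begin{eqnarray*}
2M&=&\langle(L\beta_1+[H,\beta_1]+2[X_+,\beta_2])\wedge\beta_2\rangle\\
&&-\,\langle(2[X_-,\beta_1]+L\beta_2-[H,\beta_2])\wedge\beta_1\rangle.
\end{eqnarray*}
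As $L$ is symmetric, the two terms containing $L$ add up to $2N$. For $Z\in\gc$, the
invariance of the inner product and Lemma \ref{beta} give
\[
\langle[Z,\beta_i]\wedge\beta_j\rangle=\langle Z,[\beta_i\wedge\beta_j]\rangle
=\partial\pj\langle Z,F_{ij}\rangle.
\]
So the other four terms add up to $2\partial\pj f$. \eproof

The operator $L$ commutes with $\Ad S$, and $S$ has no fixed vector in
$\mathfrak s_\bC$. Therefore, for $y\in P$,
\begin{equation}\label{symmetry}
N(yg)=N(y)\quad\mbox{for } g\in S,\qquad\int_Sf(yg)\,dg=0.
\end{equation}

\begin{lemma}\label{nonconstant}
If $\nabla F$ is not identically zero, then after a change of coordinates by an
element of $\SP(n)$, the form $\partial f$ is non-zero on a dense open subset of $P$.
\end{lemma}
\bproof Choose a point $x$ and a real vector $Y$ with $\nabla_YF\neq0$ at $x$. This
2-form is of type (1,1), so $(\nabla_YF)(X,IX)\neq0$ for some $X$. Choose coordinates
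in which $X$ is tangent to the first quaternionic axis. This axis is spanned over
$\bC$ by $V_1,V_2,W_1,W_2$. Hence at a point $y\in P_x$, the vectors $YF_{11}$,
$YF_{12}$ and $YF_{22}$ are not all zero. For $g\in G$,
\[
(Yf)(yg)=\langle\Ad_gH,YF_{12}(y)\rangle+\langle\Ad_gX_+,YF_{22}(y)\rangle
-\langle\Ad_gX_-,YF_{11}(y)\rangle.
\]
Since $\gc$ is irreducible, the operators $\Ad_g$ span $\End(\gc)$ by Burnside's
theorem. As $H$, $X_+$ and $X_-$ are linearly independent, the right hand side is
non-zero for some $g$. The function $f$ is real, so $\partial f\neq0$ at $yg$.

The form $\partial f$ is real analytic in suitable local trivializations, and $P$ is
connected. So its zero set has no interior. \eproof

\subsection{A Form with Positive Hessian}

\begin{proposition}\label{Psi}
Suppose that $\nabla F$ is not identically zero. Then there are an integer $s$ with
$2\leq s\leq h$ and a smooth positive $(2s-2,0)$-form $\Psi$ on $\bH^n$, not
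identically zero, such that $\partial\pj\Psi$ is positive and
\begin{equation}\label{size}
|\Psi|\leq C\,|\nabla F|^2\,|F|^{2s-4}
\end{equation}
for a constant $C$.
\end{proposition}
\bproof Choose coordinates as in Lemma \ref{nonconstant}. Let $s$ be the least
positive integer such that $M^s$ is identically zero on $P$. By Proposition
\ref{potential}, $s\leq h$.

Suppose that $s=1$. Averaging the identity $N+\partial\pj f=0$ over $S$ and using
(\ref{symmetry}), we get $N=0$. By Lemma \ref{positive}, the $\mathfrak s$-component
of $\beta_1$ vanishes, and so does that of $\beta_2=\tau\beta_1$. Then $f=0$, contrary
to Lemma \ref{nonconstant}. Thus $s\geq2$.

For $0\leq t\leq1$, the form
\[
M_t=(1-t)N+tM=N+t\,\partial\pj f
\]
is positive, and closed for both $\partial$ and $\pj$. Define
\[
\Psi=s(s-1)\int_0^1(1-t)\,\av\left(\partial f\wedge\pj f\wedge M_t^{s-2}\right)dt.
\]
Since $\pj f=\tau\partial f$, this form is positive. It satisfies (\ref{size}) because
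$f$ is linear in $F$, while $M$ and $N$ are quadratic in $F$.

By the choice of $s$ and Lemma \ref{nonconstant}, there is a point of $P$ where both
$M^{s-1}$ and $\partial f$ are non-zero. By Lemma \ref{positive}(3), the form
$\partial f\wedge\pj f\wedge M_t^{s-2}$ is non-zero at this point for $t=1$, hence for
$t$ near $1$. So $\Psi$ is not identically zero.

It remains to compute $\partial\pj\Psi$. Let $Q(t)=\av(M_t^s)$. Then $Q(1)=0$. Also
\[
Q'(0)=s\,\av\left(\partial\pj f\wedge N^{s-1}\right)=0,
\]
as we see from (\ref{symmetry}) by averaging over $S$ first. From
$\partial\pj(\partial f\wedge\pj f)=-(\partial\pj f)^2$ we get
\[
Q''(t)=-s(s-1)\,\partial\pj\,\av\left(\partial f\wedge\pj f\wedge M_t^{s-2}\right).
\]
Taylor's formula $Q(1)=Q(0)+Q'(0)+\int_0^1(1-t)Q''(t)\,dt$ now reads
\[
\partial\pj\Psi=\av(N^s).
\]
The right hand side is positive. \eproof

\subsection{Monotonicity}

Let $B_R$ be the ball of radius $R$ about the origin. Integrals are taken with respect
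to Lebesgue measure. The next statement is a quaternionic version of Skoda's
monotonicity for plurisubharmonic positive currents \cite{Skoda}. For closed currents
on $\bH^n$, see \cite{WW}.

\begin{proposition}\label{monotone}
Let $p<n$. Let $\Psi$ be a smooth positive $(2p,0)$-form on $\bH^n$, not identically
zero, such that $\partial\pj\Psi$ is positive. Then there is $c>0$ such that
$\int_{B_R}|\Psi|\geq cR^{4(n-p)}$ for all large $R$.
\end{proposition}
\bproof Put $d=n-p$, and write $\Psi\wedge\Omega^d=\sigma\Omega^n$. By Lemma
\ref{positive}, $\sigma$ is non-negative and not identically zero.

As in \cite[Section 4]{GP}, we use functions of the flat potential $\mu=|q|^2$. We
have $\partial\pj\mu=2\Omega$. At each point,
$\partial\mu\wedge\pj\mu=\mu\,\omega_1$, where $\omega_1=\eta_1\wedge\tau\eta_1$ for a
unit (1,0)-form $\eta_1$. So
\[
\partial\pj u(\mu)=2u'(\mu)\,\Omega+\mu u''(\mu)\,\omega_1.
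\]
The form $\Omega^d-d\,\omega_1\wedge\Omega^{d-1}=(\Omega-\omega_1)^d$ is positive.
Therefore
\[
\Psi\wedge\Omega^{d-1}\wedge\omega_1\leq\frac{\sigma}{d}\,\Omega^n.
\]

Let $\nu=\mu/R^2$. Take $u=(1-\nu)^3$ on $B_R$ and $u=0$ outside. This is a
non-negative $C^2$ function of $\mu$ with $u''\geq0$. Integration by parts gives
\begin{eqnarray*}
0&\leq&\int u\,\frac{\partial\pj\Psi\wedge\Omega^{d-1}}{\Omega^n}
=\int\frac{\Psi\wedge\Omega^{d-1}\wedge\partial\pj u}{\Omega^n}\\
&\leq&\frac{6}{R^2}\int_{B_R}\left(\frac{\nu(1-\nu)}{d}-(1-\nu)^2\right)\sigma.
\end{eqnarray*}
Hence the function $\Phi(R)=\int_{B_R}(1-\nu)^2\sigma$ satisfies
\[
R\,\Phi'(R)=4\int_{B_R}\nu(1-\nu)\,\sigma\geq4d\,\Phi(R).
\]
So $R^{-4d}\Phi(R)$ is non-decreasing. It is positive for large $R$, and $\Phi(R)$ is
at most a constant multiple of $\int_{B_R}|\Psi|$. \eproof

\section{Growth of Curvature}\label{Growth}

\begin{theorem}\label{growth}
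Let $G$ be a compact connected simple Lie group with dual Coxeter number $h$, and let
$n\geq h$. For every non-flat $G$-instanton on $\bH^n$ there is $c>0$ such that
\begin{equation}\label{estimate}
\int_{B_R}|F|^{2h-1}\geq c\,R^{4(n-h+1)}
\end{equation}
for all large $R$.
\end{theorem}
\bproof If $\nabla F=0$, then $|F|$ is a positive constant and (\ref{estimate}) is
clear. Otherwise, let $s$ and $\Psi$ be as in Proposition \ref{Psi}. Since $s-1<n$,
Proposition \ref{monotone} applies. With (\ref{size}) it gives, for large $R$,
\begin{equation}\label{lower}
\int_{B_R}|\nabla F|^2|F|^{2s-4}\geq c\,R^{4(n-s+1)}.
\end{equation}
Here and below, $c$ and $C$ denote positive constants independent of $R$.

The Weitzenb\"ock formula for a Yang-Mills field on flat space gives
$|\nabla^*\nabla F|\leq C|F|^2$ \cite{BL}. Let $0\leq\chi\leq1$ be a cut-off function
equal to $1$ on $B_R$ and supported in $B_{2R}$, with $|d\chi|\leq 2/R$. Pair
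$\nabla^*\nabla F$ with $\chi^2|F|^{2s-4}F$ and integrate by parts. The term in which
the derivative falls on $|F|^{2s-4}$ is non-negative. Dropping it, we get
\[
\int\chi^2|\nabla F|^2|F|^{2s-4}\leq C\int\chi^2|F|^{2s-1}
+2\int\chi\,|d\chi|\,|\nabla F|\,|F|^{2s-3}.
\]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{upper}
\int_{B_R}|\nabla F|^2|F|^{2s-4}\leq
C\int_{B_{2R}}\left(|F|^{2s-1}+R^{-2}|F|^{2s-2}\right).
\end{equation}

Define $b=b(R)\geq0$ by
\[
\int_{B_{2R}}|F|^{2h-1}=b^{2h-1}R^{4n-4h+2}.
\]
By H\"older's inequality, $\int_{B_{2R}}|F|^l\leq Cb^lR^{4n-2l}$ for
$1\leq l\leq2h-1$. Then (\ref{lower}) and (\ref{upper}) imply that
\[
b^{2s-1}+b^{2s-2}\geq cR^2.
\]
So $b\geq1$ for large $R$. Since $s\leq h$, it follows that $2b^{2h-1}\geq cR^2$. This
is (\ref{estimate}) on $B_{2R}$. \eproof

\begin{corollary}\label{Liouville}
Let $n\geq h$. A $G$-instanton on $\bH^n$ is flat if $|F|=O(|q|^{-\gamma})$ at
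infinity for some $\gamma>2-\frac{2}{2h-1}$. In particular, it is flat if its
curvature decays quadratically.
\end{corollary}
\bproof We may assume that $\gamma\leq2$. Then $4h-4<\gamma(2h-1)<4n$. So the left
hand side of (\ref{estimate}) is $O(R^{4n-\gamma(2h-1)})$, which is
$o(R^{4(n-h+1)})$. \eproof

\section{Instantons on Quaternionic Projective Spaces}\label{Projective}

\subsection{Restrictions on the Gauge Group}

Regard $\hp^n$ as the space of right quaternionic lines in $\bH^{n+1}$. In the chart
$q\mapsto[1:q]$, its quaternionic structure is that of $\bH^n$, and its standard
metric is
\[
\frac{|dq|^2}{1+|q|^2}-\frac{|\sum\overline q_\alpha dq_\alpha|^2}{(1+|q|^2)^2}.
\]
The curvature of an instanton on $\hp^n$ is bounded in this metric. So in the chart it
is an instanton on $\bH^n$ whose Euclidean norm satisfies
\begin{equation}\label{decay}
|F|\leq\frac{C}{1+|q|^2}.
\end{equation}
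As the chart is dense, Corollary \ref{Liouville} gives the following.

\begin{theorem}\label{Coxeter}
If $\hp^n$ carries a non-flat instanton with compact connected simple gauge group $G$,
then the dual Coxeter number of $G$ is at least $n+1$.
\end{theorem}

Thus $\SP(k)$ requires $k\geq n$, $\SU(r)$ requires $r\geq n+1$, and $\SO(r)$ with
$r\geq5$ requires $r\geq n+3$. No exceptional group occurs when $n\geq30$. Solutions
with smaller groups must have singularities, and the singular set cannot be small.

\begin{corollary}\label{singular}
Let $n\geq h$. If a connected open set $U\subset\hp^n$ carries a non-flat
$G$-instanton, then the complement of $U$ meets every linear subspace $\hp^h$.
\end{corollary}
\bproof Suppose that $U$ contains a linear subspace $\Pi\cong\hp^h$. Then it contains
$g\Pi$ for all $g\in\SP(n+1)$ near the identity. The restriction of the connection to
$g\Pi$ is an instanton, so it is flat by Theorem \ref{Coxeter}. The group $\SP(n+1)$ is
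transitive on unit tangent vectors. Hence $F$ vanishes on the quaternionic line of $X$
for all $X$ in a non-empty open subset of $TU$. Since $F(X,IX)$ is a quadratic form in
$X$ which determines $F$, the curvature vanishes on an open subset of $U$. By
analyticity it vanishes on $U$. \eproof

\subsection{Example: The Symplectic Groups}

We recall a special case of the construction in \cite{CGK} \cite{MCS}, of the type
studied by Ottaviani \cite{Ottaviani}. Fix $m\geq1$. Let $x_1,\dots,x_{n+m}$ be real
row vectors of length $m$, any $m$ of which are independent. Let
$l_1,\dots,l_{n+m}$ be right $\bH$-linear forms on $\bH^{n+1}$, any $n+1$ of which are
independent. Let $\Delta(q)$ be the matrix with rows $l_j(q)x_j$. At most $n$ of the
$l_j$ vanish at a point $q\neq0$. So
\[
\Delta^*\Delta=\sum_j|l_j|^2\,x_j^Tx_j
\]
is real and positive definite.

The orthogonal complement of the columns of $\Delta$ in $\bH^{n+m}$ is a quaternionic
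bundle $E$ of rank $n$ on $\hp^n$. If $\pi$ is the orthogonal projection onto $E$,
then in an affine chart the connection $\pi d$ has curvature
\[
\pi\,d\Delta\,(\Delta^*\Delta)^{-1}\wedge d\Delta^*\,\pi.
\]
The entries of the middle factor are real combinations of the forms
$dl_i\wedge d\overline l_j$. These are invariant under right multiplication by unit
quaternions, so we have an $\SP(n)$-instanton. The sum of $E$ and $m$ copies of the
tautological bundle is trivial. Hence $c_2(E)$ is $m$ times a generator of
$H^4(\hp^n,{\bf Z})$, and the instanton is not flat.

\begin{theorem}\label{symplectic}
For positive integers $k$ and $n$, the following are equivalent.
\begin{enumerate}
\item There is a non-flat $\SP(k)$-instanton on $\hp^n$.
\item There is a non-flat $\SP(k)$-instanton on $\bH^n$ with $|F|=O(|q|^{-2})$.
\item $k\geq n$.
\end{enumerate}
\end{theorem}
\bproof The first statement implies the second by (\ref{decay}). The second implies
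the third by Corollary \ref{Liouville}, because $h=k+1$. If $k\geq n$, we add a trivial
bundle to $E$ and obtain the first. \eproof

The same examples show that the order of growth in Theorem \ref{growth} is sharp for
every symplectic group and every $n\geq h$. Take a non-flat $\SP(k)$-instanton on
$\hp^k$. By (\ref{decay}), $|F|^{2k+1}$ is integrable on $\bH^k$. For its pull-back
under the projection $\bH^n\to\bH^k$, the left hand side of (\ref{estimate}) is
therefore $O(R^{4(n-k)})$, and $n-k=n-h+1$.

In holomorphic terms, Theorem \ref{symplectic} has the following consequence. The
bound is attained by the lift of $E$.

\begin{corollary}
Let $\cal F$ be the holomorphic bundle on $\cp^{2n+1}$ obtained by lifting a Hermitian
vector bundle with an instanton connection on $\hp^n$. If $\cal F$ carries a
holomorphic symplectic form and has rank less than $2n$, then it is trivial.
\end{corollary}
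\bproof The bundle $\cal F$ is trivial on the twistor fibers. So the symplectic form
is constant along them and descends to $\hp^n$. There it is annihilated by the
(0,1)-part of the connection for every complex structure in the quaternionic structure,
hence it is parallel. If $2k$ is the rank, the holonomy lies in a compact subgroup of
$\SP(2k,\bC)$, and so in a conjugate of $\SP(k)$. By Theorem \ref{symplectic} the
connection is flat. As $\hp^n$ is simply connected, it is trivial. \eproof

\noindent{\bf Remark:} Theorem \ref{Coxeter} is also sharp for $\SU(3)$, by the
instanton on $\hp^2$ in \cite{MCS}. We do not know whether it is sharp for the larger
unitary and orthogonal groups, or for the exceptional groups. Does $\hp^3$ carry a
non-flat $\SU(4)$-instanton?

\end{document}
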